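\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exceptional sets and the Poincar\'e-Bendixson Theorem\\
for continuous semiflows with invariant $k$-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a merely continuous semiflow on a separable Banach space, strongly monotone with respect to a cone of rank $k$, we show that every precompact orbit is pseudo-ordered or quasi-convergent, apart from those starting on countably many Lipschitz manifolds of codimension $k$. For $k=2$ this yields the full Poincar\'e-Bendixson Theorem off those manifolds. If the linearizations at the equilibria are compact and strongly positive, quasi-convergence becomes convergence, and finitely many manifolds suffice on $\omega$-compact sets. The codimension is optimal, and the condition at the equilibria cannot be omitted: we construct a $C^\infty$ strongly monotone cooperative system in $\R^3$ with an open set of bounded nonconvergent orbits.
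\end{abstract}

\section{Introduction and Main Results}

This paper concerns the typical behavior of semiflows that are strongly monotone with respect to a cone of rank $k$ (a $k$-cone), and the size of the set on which that behavior fails. For $k=1$ these include the classical strongly monotone systems. Higher ranks arise in competitive systems, cyclic feedback systems and equations with a quadratic cone. ``Typical'' usually means either generic, in the sense of topology, or prevalent \cite{HSY}, in the sense of measure. Neither notion implies the other, and neither describes the geometry of the exceptional set.

The classical theory has two levels. Hirsch \cite{H88} showed that, without smoothness, generic orbits are quasi-convergent, that is, they approach the set of equilibria. Pol\'a\v{c}ik \cite{P89} and Smith and Thieme \cite{ST91} obtained convergence for smooth systems with strongly positive linearization. Enciso, Hirsch and Smith \cite{EHS} gave prevalent versions, and Tak\'a\v{c} \cite{Tak} placed the unstable points on countably many Lipschitz hypersurfaces.

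For $k\ge2$ the central objects are the pseudo-ordered orbits, those containing two distinct ordered points, first studied by S\'anchez \cite{S09}. Feng, Wang and Wu \cite{FWW17} proved, for continuous semiflows, that the limit set of such an orbit is ordered, or is an unordered set of equilibria, or has a certain homoclinic structure. For $C^{1,\alpha}$ flows in $\R^n$ whose derivatives are everywhere strongly positive, they showed in \cite{FWW21} that generic orbits are pseudo-ordered or convergent. Under the same hypotheses, Wang, Yao and Zhang \cite{WYZ} proved this for almost every orbit. They deduced that, for $k=2$, almost every limit set without equilibria is a periodic orbit. Later, Feng, Wang and Wu \cite{FWWp} showed for smooth flows that the limit set of a pseudo-ordered orbit is ordered (the pseudo-ordered principle), and obtained a Poincar\'e-Bendixson Theorem that allows equilibria. Feng \cite{F1,F2} carried these two results and the generic theorem to Banach spaces, for smooth semiflows with an additional ``strongly focusing'' property. An order dichotomy for components of the Birkhoff center was recently found in \cite{CZZ}.

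All these results on typical orbits for $k\ge2$ rest on smoothness and exponential separation. We show that neither is needed. Our standing assumption is the following (see Section \ref{sec2} for the definitions).

\begin{description}
\item[(H0)] $C\ne X$ is a $k$-solid cone in a Banach space $X$, and $\Phi_t$ is a continuous semiflow on a set $M\subset X$, strongly monotone with respect to $C$.
\end{description}
Some statements use one of two further assumptions. The second implies the first.
\begin{description}
\item[(L)] For each equilibrium $e$ there are $\tau>0$ and a compact linear operator $L$ on $X$ such that $L(C\setminus\{0\})\subset\Int C$ and
$\|\Phi_\tau(a)-\Phi_\tau(b)-L(a-b)\|=o(\|a-b\|)$ as $a,b\to e$ in $M$.
\item[(H1)] $M=X=\R^n$, each $\Phi_t$ is $C^1$, and $D_x\Phi_t(C\setminus\{0\})\subset\Int C$ for all $x$ and all $t>0$.
\end{description}
The hypotheses of \cite{FWW21,WYZ} imply (H0) and (H1), and those of \cite{F2} imply (H0) and (L).

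Let $E$ be the set of equilibria and $\B$ the set of points with precompact forward orbit. Put
\begin{gather*}
Q=\{x\in M:\text{ the orbit of $x$ is pseudo-ordered}\},\qquad
S=\{x\in\B:\ \omega(x)\text{ is a singleton}\},\\
N=\{x\in\B\setminus Q:\ \omega(x)\not\subset E\}.
\end{gather*}
Fix a $k$-dimensional subspace $W$ with $W\setminus\{0\}\subset\Int C$, and a closed subspace $H$ with $X=W\oplus H$. A \emph{graph} will mean the graph of a map $H\to W$. Thus a Lipschitz graph is a closed Lipschitz manifold of codimension $k$.

\medskip
\noindent\textbf{Theorem A (Prevalent Dynamics Theorem without smoothness).}
{\it
\begin{itemize}
\item[\rm(i)] If $M$ is separable, then $N$ is a countable union of unordered sets and is covered by countably many Lipschitz graphs. In particular $N$ is shy, and its Hausdorff dimension is at most $n-k$ when $X=\R^n$.
\item[\rm(ii)] If $D\subset M$ is open in $X$ and $\omega$-compact, then $N\cap D$ is nowhere dense.
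\end{itemize}}

\noindent\textbf{Theorem B (Finiteness Theorem).}
{\it Assume {\rm(L)}, and let $D\subset M$ be $\omega$-compact.
\begin{itemize}
\item[\rm(i)] The set $D\setminus(Q\cup S)$ is a finite union of unordered sets and is covered by finitely many Lipschitz graphs.
\item[\rm(ii)] If {\rm(H1)} holds and the orbit set $O(D)$ is bounded, then $D\setminus(Q\cup S)$ is covered by finitely many $C^1$ graphs.
\end{itemize}}

In the setting of \cite[Theorem A]{WYZ}, the null set found there therefore lies on finitely many $C^1$ manifolds of dimension $n-k$. It has finite $(n-k)$-dimensional Hausdorff measure, and its $\eps$-neighborhood has volume $O(\eps^k)$. Moreover, $Q\cup S$ contains an \emph{open} subset of $D$ of full measure, which gives the generic and the prevalent theorems at once. The dimension $n-k$ is attained whenever $n-k\ge2$ (Remark \ref{sharp}).

The next two theorems describe the limit sets.

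\medskip
\noindent\textbf{Theorem C (Order Dichotomy).}
{\it For every $x\in\B$, the set $\omega(x)$ is ordered or unordered. If $x\in\B\cap Q$, then $\omega(x)$ is ordered or consists of equilibria; under {\rm(L)} it is ordered.}

\medskip
\noindent\textbf{Theorem D (Poincar\'e-Bendixson Theorem).}
{\it Let $k=2$ and let $C$ be complemented. For every $x\in\B\setminus N$, either $\omega(x)$ is a periodic orbit, or the $\alpha$- and $\omega$-limit sets of every complete orbit in $\omega(x)$ consist of equilibria.}

\medskip
So the homoclinic alternative of \cite{FWW17} never occurs, and the pseudo-ordered principle needs no focusing condition. Theorems A and D together give an almost sure Poincar\'e-Bendixson Theorem with equilibria allowed and with no smoothness.

It is natural to ask whether (L) can be dropped from Theorems B and C as well. It cannot, even for $C^\infty$ flows.

\medskip
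\noindent\textbf{Theorem E (Necessity of a condition at the equilibria).}
{\it Let $k\ge1$ and $C=\{(u,v)\in\R^k\times\R^2:|v|\le|u|\}$. There is a $C^\infty$ flow on $\R^{k+2}$ with the following properties. It is strongly monotone with respect to $C$, the set $E$ is a line, and $D_x\Phi_t(C\setminus\{0\})\subset\Int C$ for all $x\notin E$ and $t>0$. There is a nonempty, bounded, open, positively invariant set $D$ whose points all have the same unordered segment of equilibria as $\omega$-limit set. Furthermore:
\begin{itemize}
\item[\rm(i)] the flow can be chosen with $D\cap(Q\cup S)=\emptyset$;
\item[\rm(ii)] if $k\ge2$, it can instead be chosen with $D\subset Q$;
\item[\rm(iii)] if $k=1$, the flow in {\rm(i)} is, in suitable orthonormal coordinates, generated by a cooperative system and strongly monotone for the standard order of $\R^3$.
\end{itemize}}

By (iii), Hirsch's generic quasi-convergence cannot be improved to generic convergence for strongly monotone flows. We know of no earlier example of this kind.

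Our approach uses no ergodic theory. We shift one orbit in time against another and examine the shift at which the order is lost (the \emph{Sliding Lemma}, Section \ref{sec3}). We then show that two ordered exceptional points cannot have nearly the same limit set (the \emph{Separation Lemma}, Section \ref{sec4}). This replaces the Probe Lemma of \cite{WYZ}, and lets us count in the space of compact sets instead of on a probe. Theorems A--D are proved in Section \ref{sec5}. Section \ref{sec6} applies them to differential equations with a quadratic cone and proves Theorem E.

\section{Notations and Preliminary Results}\label{sec2}

A closed set $C\subset X$ is a \emph{$k$-cone} if $\R C\subset C$ and the largest dimension of a linear subspace contained in $C$ is $k\geq1$. It is \emph{$k$-solid} if a subspace $W$ as in Section 1 exists. It is \emph{complemented} if some closed subspace of codimension $k$ meets $C$ only at $0$. We write $x\sim y$ (\emph{ordered}) if $x-y\in C$, and $x\approx y$ (\emph{strongly ordered}) if $x-y\in\Int C$. Since $C\ne X$, strongly ordered points are distinct. A set is \emph{ordered} if any two of its points are ordered, and \emph{unordered} if no two distinct points of it are.

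We abbreviate $\Phi_t(x)$ to $x(t)$. The semiflow is \emph{strongly monotone} if $x\sim y$ and $x\ne y$ imply $x(t)\approx y(t)$ for all $t>0$. The orbit of $x$ is \emph{pseudo-ordered} if $x(t)\sim x(s)$ and $x(t)\ne x(s)$ for some $s,t\ge0$. Equivalently, $x(t)\approx x(s)$ for some $s,t\geq0$, so $Q$ is open in $M$.

Put $O(D)=\bigcup_{t\ge0}\Phi_t(D)$. ``Precompact'' means having compact closure in $M$. For $x\in\B$ the set $\omega(x)$ is nonempty, compact, connected and invariant ($\Phi_t\omega(x)=\omega(x)$), so each of its points lies on a complete orbit in $\omega(x)$. If $\omega(x)\subset E$, then compactness gives
\begin{equation}\label{slow}
\max_{0\le s\le T}\|x(t+s)-x(t)\|\to0\quad\text{as }t\to\infty,\quad\text{for each }T>0.
\end{equation}
A set $D\subset\B$ is \emph{$\omega$-compact} if $\bigcup_{x\in D}\omega(x)$ is precompact.

For $x,y\in\B$, let $Z(x,y)$ be the $\omega$-limit set of $(x,y)$ under the product semiflow. It is compact and invariant, and it projects onto both $\omega(x)$ and $\omega(y)$. It consists of ordered pairs if $x\sim y$. Put
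\[
r(x,y)=\max_{(p,q)\in Z(x,y)}\|p-q\|=\limsup_{t\to\infty}\|x(t)-y(t)\|.
\]
The Hausdorff distance between $\omega(x)$ and $\omega(y)$ is at most $r(x,y)$. The space $\mathcal K(M)$ of nonempty compact subsets of $M$, with the Hausdorff metric, is separable if $M$ is separable, and compact if $M$ is compact.

\begin{lem}\label{unord}
If $x\in\B\setminus Q$, then $\omega(x)$ is unordered.
\end{lem}
\begin{proof}
If $p\sim q$ are distinct points of $\omega(x)$, then $p(1)\approx q(1)$. Approximating these by points of the orbit gives $x\in Q$.
\end{proof}

A set is \emph{shy} if it lies in a Borel set all of whose translates are null for one compactly supported Borel probability measure. Its complement is then \emph{prevalent}.

\begin{lem}\label{graph}
Every unordered set lies in a Lipschitz graph. A countable union of Lipschitz graphs is shy.
\end{lem}
\begin{proof}
The unit sphere of $W$ is compact, so there is $\delta>0$ such that $w+h\in C$ whenever $w\in W$, $h\in H$ and $\|h\|\le\delta\|w\|$. Distinct points $w+h$ and $w'+h'$ of an unordered set thus satisfy $\|h-h'\|>\delta\|w-w'\|$. So the set is the graph of a Lipschitz map from a subset of $H$ to $W$, and this map extends to $H$ coordinate by coordinate. Every translate of a graph meets $W$ in one point, hence is null for normalized Lebesgue measure on the unit ball of $W$.
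\end{proof}

\section{The Sliding Lemma}\label{sec3}

For $x,y\in\B$ define
\[
I(x,y)=\{s\in\R:\ x(t+s)\approx y(t)\text{ for all large }t\}.
\]
By strong monotonicity, $s\in I(x,y)$ as soon as the relation holds for a single $t$. Hence $I(x,y)$ is open.

\begin{lem}[\textbf{Sliding Lemma}]\label{slide}
If $s$ is a boundary point of $I(x,y)$, then $x(t+s)-y(t)\to0$ as $t\to\infty$. In particular, if $\omega(x)\ne\omega(y)$, then $I(x,y)$ is empty or equal to $\R$.
\end{lem}

\begin{rmk}
Comparing an orbit with time translates of another is the device behind the classical Colimiting and Absorption Principles \cite{H88,Sm95}. For $k$-cones it appears in \cite[Proposition 3.1 and Lemma 4.3]{FWW17}.
\end{rmk}

\begin{proof}[Proof of Lemma \ref{slide}]
Let $t_n\to\infty$. Along a subsequence, $x(t_n+s-1)\to p$ and $y(t_n)\to q$. For $s'\in I(x,y)$ with $|s'-s|<1$ we get $p(1+s'-s)\sim q$. Letting $s'\to s$ gives $p(1)\sim q$. If $p(1)\ne q$, then $p(2)\approx q(1)$, so $x(t_n+1+s)\approx y(t_n+1)$ for large $n$. This puts the boundary point $s$ in the open set $I(x,y)$, which is impossible. Hence $x(t_n+s)-y(t_n)\to p(1)-q=0$.
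\end{proof}

We apply this first to orbits that are not pseudo-ordered.

\begin{lem}\label{allshift}
Let $x\in N$, and let $y\in\B$ satisfy $y\sim x$ and $y\ne x$. Then $r(x,y)>0$, and $p(s)\sim q$ for all $(p,q)\in Z(x,y)$ and $s\ge0$.
\end{lem}
\begin{proof}
The open set $I(x,y)$ contains $0$. Suppose that $x(t+s_0)-y(t)\to0$ for some $s_0\in\R$. For $s\in I(x,y)$, passing to the limit in $x(t+s)\sim y(t)$ gives $p(|s-s_0|)\sim p$ for every $p\in\omega(x)$. By Lemma \ref{unord}, $p(|s-s_0|)=p$. The periods of $p$ then fill an interval, so $p\in E$. This contradicts $x\in N$.

Thus no such $s_0$ exists. Consequently $r(x,y)>0$, and $I(x,y)=\R$ by Lemma \ref{slide}. The last assertion follows because $C$ is closed.
\end{proof}

We turn to pseudo-ordered orbits. The next lemma is \cite[Theorem A]{FWW17}, proved there under a flow extension hypothesis that we do not assume.

\begin{lem}\label{orb}
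If $x\in\B\cap Q$, then the closure of every complete orbit in $\omega(x)$ is ordered.
\end{lem}
\begin{proof}
It suffices to show that $p(s)\sim p$ for all $p\in\omega(x)$ and $s\ge0$. The set $I(x,x)$ contains a positive number but not $0$, so it has a component $(a,b)$ with $0\le a<b\le\infty$. Lemma \ref{slide} gives $p(a)=p$. Hence $p(s)=p(a+s)\sim p$ for $0\le s<b-a$. If $b<\infty$, Lemma \ref{slide} also gives $p(b-a)=p(b)=p$, and periodicity finishes the proof.
\end{proof}

\begin{prop}\label{tri}
Let $x\in\B\cap Q$ and $\Omega=\omega(x)$. Then at least one of the following holds:
\begin{itemize}
\item[\rm(a)] $\Omega=\omega(p)$ for some $p\in\Omega$;
\item[\rm(b)] there is $T$ such that $x(t)\approx p$ for all $t\ge T$ and $p\in\Omega$;
\item[\rm(c)] $\Omega$ is an unordered set of equilibria with more than one point.
\end{itemize}
In cases {\rm(a)} and {\rm(b)}, $\Omega$ is ordered.
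\end{prop}
\begin{proof}
The last assertion follows from Lemma \ref{orb} in case (a), and by letting $t\to\infty$ in case (b).

Assume that (a) fails, so that $\Omega$ is not a singleton. Let $A$ be the set of points of $\Omega$ that are ordered with some other point of $\Omega$. If $A=\emptyset$, then $\Omega$ is unordered, and Lemma \ref{orb} gives (c). So assume $A\ne\emptyset$.

If $p\in A$, then $p(1)$ is strongly ordered with a point of $\Omega$, hence with some $x(t)$. So $I(x,p)\ne\emptyset$. As $\omega(p)\ne\Omega$, Lemma \ref{slide} gives $0\in I(x,p)$. Now let $K\subset A$ be compact and invariant. The relatively open sets $\{p\in K:x(t)\approx p(t)\}$ increase with $t$ and cover $K$, so one of them equals $K$. Since $\Phi_t(K)=K$, there is $T$ such that
\begin{equation}\label{unif}
x(t)\approx p\quad\text{for all }p\in K\text{ and }t\ge T.
\end{equation}

Take $q\in A$, and let $K$ be the closure of a complete orbit through $q$ in $\Omega$. By Lemma \ref{orb}, either $K=\{q\}$ or $K$ is an ordered set with more than one point. In both cases $K\subset A$. By \eqref{unif}, $q$ is ordered with every point of $\Omega$, whence $A=\Omega$. We may therefore take $K=\Omega$ in \eqref{unif}, and this is (b).
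\end{proof}

\section{The Separation Lemma}\label{sec4}

\begin{lem}[\textbf{Separation Lemma}]\label{sep}
Let $x_j\in\B\setminus Q$ and $y_j\in\B$ satisfy $x_j\sim y_j$ and $x_j\ne y_j$. Suppose that $\omega(x_j)$ and $\omega(y_j)$ converge to the same set $\Omega$ in $\mathcal K(M)$. Then:
\begin{itemize}
\item[\rm(i)] $\Omega$ is an unordered set of equilibria;
\item[\rm(ii)] if {\rm(L)} holds, then $x_j\in S$ for all large $j$.
\end{itemize}
\end{lem}

Part (ii) needs three lemmas, in which we assume (L). For $e\in E$, with $\tau$ and $L$ as in (L), define
\[
Y_e=\{v_0\in X:\text{ there is a bounded sequence }(v_i)_{i\in\mathbb Z}\text{ with }Lv_i=v_{i+1}\}.
\]
The first lemma is all that we need from the Perron theory for $k$-cones \cite{FO91}.

\begin{lem}\label{lin}
Either $Y_e\cap C=\{0\}$ or $Y_e\setminus\{0\}\subset\Int C$.
\end{lem}
\begin{proof}
Split $X$ according to the spectrum of $L$ inside, on and outside the unit circle. A bounded two-sided orbit lies in the middle summand, which is finite-dimensional and on which $L$ is invertible. So $Y_e$ is a finite-dimensional subspace, and $L$ is an isometry of $Y_e$ for the norm $\sup_{i\in\mathbb Z}\|L^iv\|$.

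Let $U$ be the unit sphere of this norm. An isometry of a compact metric space into itself is onto. Therefore $C\cap U=L(C\cap U)\subset\Int C$, so $C\cap U$ is open and closed in $U$. Being symmetric, it is empty or equal to $U$.
\end{proof}

\begin{lem}\label{blow}
Let $e\in E$, $r_j>0$ and $T_j\to\infty$. Let $a_j(\cdot)$ and $b_j(\cdot)$ be orbits defined on $[-T_j,\infty)$ with $\|a_j(t)-b_j(t)\|\le2r_j$ there. Suppose that $a_j(t)\to e$ and $b_j(t)\to e$ for each $t\in\R$. Then a subsequence of $(a_j(0)-b_j(0))/r_j$ converges to a vector of $Y_e$.

In particular, if $e$ is an accumulation point of an unordered set of equilibria, then $Y_e\cap C=\{0\}$.
\end{lem}
\begin{proof}
Put $v_{j,i}=(a_j(i\tau)-b_j(i\tau))/r_j$. For fixed $i$ and $j\to\infty$, we have $\|v_{j,i}\|\le2$ and, by (L), $v_{j,i+1}=Lv_{j,i}+o(1)$. As $L$ is compact, a diagonal subsequence converges for every $i$, and the limits form a bounded orbit of $L$.

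For the last assertion take constant orbits $a_j,b_j\to e$ at distinct points of the unordered set, and $r_j=\|a_j-b_j\|$. We obtain a unit vector of $Y_e$ outside $\Int C$, and Lemma \ref{lin} applies.
\end{proof}

\begin{lem}\label{noasym}
Let $x\in\B$, and suppose that $\omega(x)$ is an unordered set of equilibria with more than one point. Then $r(x,y)>0$ for every $y\in\B$ with $y\sim x$ and $y\ne x$.
\end{lem}
\begin{proof}
Suppose that $r(x,y)=0$. Choose $\sigma>0$ in $I(x,y)$ and put
\[
f(t)=\|y(t)-x(t)\|+\|y(t)-x(t+\sigma)\|,\qquad f^*(s)=\max_{t\ge s}f(t).
\]
The function $f$ is positive, and it tends to $0$ by \eqref{slow}. It does not decay exponentially. Otherwise, since $\|x(t+\sigma)-x(t)\|\le f(t)$, the sequence $x(m\sigma)$ would converge, and by \eqref{slow} so would $x(t)$.

Hence, for each $j$, there is $s_j\ge j$ with $f^*(s_j)\le2f^*(s_j+j)$. Choose $t_j\ge s_j+j$ with $f(t_j)=f^*(s_j+j)$. Then
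\[
f(t)\le2f(t_j)\quad\text{for all }t\ge t_j-j.
\]
Along a subsequence, $x(t_j)\to e\in\omega(x)$. By \eqref{slow}, both $x(t_j+t)$ and $y(t_j+t)$ tend to $e$ for every $t\in\R$. Apply Lemma \ref{blow} with $r_j=f(t_j)$ and $a_j=y(t_j+\cdot)$, first with $b_j=x(t_j+\cdot)$ and then with $b_j=x(t_j+\sigma+\cdot)$. Since $0,\sigma\in I(x,y)$, we obtain $v,v'\in Y_e\cap C$ with $\|v\|+\|v'\|=1$. But $e$ is an accumulation point of the connected set $\omega(x)$, so $Y_e\cap C=\{0\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sep}]
The set $\Omega$ is connected and positively invariant. If $p\sim q$ were distinct points of $\Omega$, then $p(1)\approx q(1)$, and $\omega(x_j)$ would contain a strongly ordered pair for large $j$. This contradicts Lemma \ref{unord}, so $\Omega$ is unordered.

Put $Z_j=Z(x_j,y_j)$ and $r_j=r(x_j,y_j)$. Any sequence of pairs from the sets $Z_j$ has a subsequence converging to an ordered pair of points of $\Omega$, which must coincide. Hence $r_j\to0$.

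(i) Given $p\in\Omega$, choose $(p_j,q_j)\in Z_j$ with $p_j\to p$. Then $q_j\to p$. We have $p_j(s)\sim q_j$ for all $s\ge0$: this is Lemma \ref{allshift} if $x_j\in N$, and otherwise $p_j(s)=p_j$. In the limit $p(s)\sim p$, so $p(s)=p$. Thus $\Omega\subset E$.

(ii) Suppose, after passing to a subsequence, that $x_j\notin S$ for all $j$. Lemmas \ref{allshift} and \ref{noasym} give $r_j>0$. Choose a complete orbit $(a_j(t),b_j(t))$ in $Z_j$ with $\|a_j(0)-b_j(0)\|=r_j$. We may assume that $a_j(0)\to e\in\Omega$. For fixed $t<0$, every limit point of $a_j(t)$ is an equilibrium that $\Phi_{-t}$ maps to $e$, so it equals $e$. Thus $a_j(t)$ and $b_j(t)$ tend to $e$ for every $t\in\R$, and Lemma \ref{blow} yields a unit vector in $Y_e\cap C$.

If $\Omega\ne\{e\}$, this contradicts the last assertion of Lemma \ref{blow}. If $\Omega=\{e\}$, apply Lemma \ref{blow} once more, to complete orbits in $\omega(x_j)$ through two points that realize its diameter, normalizing by that diameter. Since $\omega(x_j)$ is unordered, we obtain a unit vector of $Y_e$ outside $\Int C$. This contradicts Lemma \ref{lin}.
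\end{proof}

\section{Proof of the main Theorems}\label{sec5}

\begin{proof}[Proof of Theorem A]
(i) Let $\Omega\in\mathcal K(M)$ with $\Omega\not\subset E$. Then $\Omega$ has an open neighborhood $\mathcal U$ in $\mathcal K(M)$ for which the set
\[
\{x\in\B\setminus Q:\ \omega(x)\in\mathcal U\}
\]
is unordered. Otherwise, shrinking $\mathcal U$ would produce sequences contradicting Lemma \ref{sep}(i). As $\mathcal K(M)$ is separable, countably many such neighborhoods cover $\{\Omega:\Omega\not\subset E\}$. The corresponding unordered sets cover $N$, and Lemma \ref{graph} completes the proof.

(ii) We adapt the last step of the proof of the Probe Lemma in \cite{WYZ}. Since $Q\cap D$ is open, it suffices to show that every $x\in N\cap D$ lies in $\overline{Q\cap D}$. If not, there are $y_j\in D\setminus Q$ with $y_j\to x$, $y_j\sim x$ and $y_j\ne x$.

Suppose that $r(x,y_j)\not\to0$. By $\omega$-compactness, along a subsequence there are $(p_j,q_j)\in Z(x,y_j)$ converging to a pair $(p,q)$ with $p\in\omega(x)$, $p\sim q$ and $p\ne q$. Then $p(1)\approx q(1)$, so $x(t)\approx q(1)$ for some $t$. For large $j$ we get $y_j(t)\approx q_j(1)\in\omega(y_j)$, which forces $y_j\in Q$.

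Hence $r(x,y_j)\to0$, and so $\omega(y_j)\to\omega(x)$. Lemma \ref{sep}(i), with $x_j=x$, now gives $\omega(x)\subset E$, a contradiction.
\end{proof}

For Theorem B(ii) we need the following form of exponential separation (compare \cite{Ter,FWW21}). We include a proof because the set $K$ is only positively invariant.

\begin{lem}\label{bundle}
Assume {\rm(H1)}, and let $K$ be compact and positively invariant. For $x\in K$, the set
\[
F_x=\{w\in\R^n:\ D_x\Phi_m w\notin\Int C\text{ for all integers }m\ge0\}
\]
is a subspace of dimension $n-k$ that meets $C$ only at $0$ and depends continuously on $x$.
\end{lem}
\begin{proof}
The set $\{(x,w):x\in K,\ w\in F_x\}$ is closed and is invariant under the derivative of $\Phi_1$, and $F_x\cap C=\{0\}$. By compactness there is $\delta>0$ such that, for all $x\in K$:
\begin{itemize}
\item $\operatorname{dist}(w,C)\ge\delta|w|$ for $w\in F_x$;
\item for $v\in C$, the closed ball of radius $\delta|D_x\Phi_1v|$ about $D_x\Phi_1v$ lies in $C$.
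\end{itemize}
Write $A_m=D_x\Phi_m$. We claim that
\begin{equation}\label{dom}
|A_mw|/|A_mv|\to0\quad\text{for all }v\in\Int C\text{ and }w\in F_x.
\end{equation}
We may assume that $A_mw\ne0$ for all $m$. Let $[\alpha_m,\beta_m]$ be the component of $\{s:A_m(v+sw)\in C\}$ that contains $0$, and let $l_m$ be its length. The first property gives $l_m\le2|A_mv|/(\delta|A_mw|)$. These intervals increase with $m$, and the second property, applied at both endpoints, gives
\[
l_{m+1}\ge l_m+\delta\,\frac{|A_{m+1}(v+\alpha_mw)|+|A_{m+1}(v+\beta_mw)|}{|A_{m+1}w|}\ge(1+\delta)l_m.
\]
Since $l_0>0$, \eqref{dom} follows.

If $w_1,w_2\in F_x$ and $A_m(w_1+w_2)\in\Int C$, then \eqref{dom} at $x(m)$ contradicts the triangle inequality. So $F_x$ is a subspace. As $F_x\cap W=\{0\}$, its dimension is at most $n-k$. If $V$ is a complement of $F_x$, then compactness of the unit sphere of $V$ gives $A_m(V\setminus\{0\})\subset\Int C$ for large $m$. Hence $\dim V\le k$. Finally, a closed family of subspaces of constant dimension is continuous.
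\end{proof}

In particular, under (H1) the cone is automatically complemented as soon as there is one bounded orbit.

\begin{proof}[Proof of Theorem B]
(i) By Lemma \ref{sep}(ii), \emph{every} $\Omega\in\mathcal K(M)$ has an open neighborhood $\mathcal U$ for which
\[
A_{\mathcal U}=\{x\in\B\setminus(Q\cup S):\ \omega(x)\in\mathcal U\}
\]
is unordered. The sets $\omega(x)$ with $x\in D$ lie in one compact set $K_0\subset M$. Finitely many of the neighborhoods cover the compact space $\mathcal K(K_0)$, and the corresponding sets $A_{\mathcal U}$ cover $D\setminus(Q\cup S)$. Now apply Lemma \ref{graph}.

(ii) Let $K=\overline{O(D)}$, and let $A=\overline{A_{\mathcal U}\cap K}$ for one of these finitely many $\mathcal U$. The set $A$ is compact and positively invariant, and it contains no strongly ordered pair. So it is unordered, and it is the graph of a Lipschitz map $g:H_0\to W$ with $H_0\subset H$ compact. By Lemma \ref{bundle}, for $x=h+g(h)$ the space $F_x$ is the graph of a linear map $T_h:H\to W$ that depends continuously on $h\in H_0$.

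Suppose that $x_j\ne x_j'$ in $A$ both tend to $x$, and that $(x_j-x_j')/|x_j-x_j'|\to w$. Then
\[
D_x\Phi_mw=\lim_{j\to\infty}\frac{x_j(m)-x_j'(m)}{|x_j-x_j'|}\notin\Int C\quad\text{for all }m,
\]
so $w\in F_x$. By compactness, this means that $g(h')-g(h)-T_h(h'-h)=o(|h'-h|)$ uniformly for $h,h'\in H_0$. These are the hypotheses of Whitney's extension theorem \cite{Wh}, which extends $g$ to a $C^1$ map $H\to W$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{unord} and Proposition \ref{tri}, it only remains to exclude case (c) of that proposition under (L). In that case, let $x'\sim y'$ be distinct points of the orbit of $x$. Then $r(x',y')=0$ by \eqref{slow}, contrary to Lemma \ref{noasym}.
\end{proof}

Theorem D requires a planar argument without a vector field or transversals, and we use winding numbers. Limit sets without equilibria were treated in \cite[Theorem C]{FWW17}. For a related result on semiflows on planar sets, see \cite{BM}.

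\begin{proof}[Proof of Theorem D]
We may assume that $\Omega=\omega(x)\not\subset E$. Then $x\in Q$, and (a) or (b) of Proposition \ref{tri} holds. As $\Omega$ is ordered, each $\Phi_t$ is injective on it. So the semiflow restricts to a flow on $\Omega$, and we write $p(t)$ for $p\in\Omega$ and all $t\in\R$. Let $\pi:X\to\R^2$ be a bounded linear map whose kernel meets $C$ only at $0$. It separates distinct ordered points, so it is injective on $\Omega$.

In case (a), replace $x$ by $p$. If $x$ is then periodic, we are done; otherwise $t\mapsto\pi x(t)$ is injective. In case (b), replace $x$ by $x(T)$, so that $\pi x(t)\notin\pi\Omega$ for all $t\ge0$. In both cases the following holds for every $T>0$.
\begin{itemize}
\item[(P)] We have $\pi x(t)\notin\pi x([0,T])$ for all large $t$, and the points $p\in\Omega$ with $\pi p\notin\pi x([0,T])$ are dense in $\Omega$.
\end{itemize}

\emph{Claim. Every $z\in\Omega\setminus E$ has a neighborhood in $\Omega$ that is contained in $z([-\theta,\theta])$ for some $\theta>0$.}

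The Claim implies the theorem. Indeed, suppose that the $\alpha$- or $\omega$-limit set of $p\in\Omega$ contains a point $z\notin E$. Then $p(t)\in z([-\theta,\theta])$ for an unbounded set of times, so $p$ is periodic and is not an equilibrium. By the Claim its orbit is open in $\Omega$. It is also closed, so it equals $\Omega$.

To prove the Claim, choose the unit of time so that $s\mapsto z(s)$ is injective on $[-3,3]$. By the Schoenflies theorem, every planar arc can be straightened by a homeomorphism of the plane \cite{Mo}. Composing $\pi$ with such a homeomorphism, we get a continuous map $\Pi:X\to\R^2$ with $\Pi z(s)=(s,0)$ for $|s|\le3$. Put $c(t)=(c_1(t),c_2(t))=\Pi x(t)$.

\smallskip
\emph{Step 1: strands.} Call a path $\gamma:[-3,3]\to\R^2$ a \emph{strand} if $|\gamma(s)-(s,0)|<1/4$ for all $s$. There is $\delta\in(0,1/4)$ such that
\begin{equation}\label{strand}
c(t+\cdot)\text{ is a strand whenever $t$ is large and }|c(t)|\le\delta.
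\end{equation}
Indeed, if $t_n\to\infty$ and $c(t_n)\to0$, then every limit point $p$ of $x(t_n-3)$ satisfies $\Pi p(3)=0$. Hence $p=z(-3)$, and $c(t_n+s)\to(s,0)$ uniformly for $|s|\le3$.

Let $\Sigma=[-2,0]\times\R$. A \emph{crosscut} is an arc in $\Sigma$ that joins the two boundary lines and meets them only at its endpoints. By the Jordan curve theorem, a crosscut separates $\Sigma$ into an upper and a lower part, and disjoint crosscuts are linearly ordered by height.

The \emph{core} of a strand $\gamma$ is the piece that ends at its first visit to $\{0\}\times\R$ and starts at its last earlier visit to $\{-2\}\times\R$. The core is a connected subset of $\Sigma$ that contains $\gamma(-1)$ and contains a crosscut.

\smallskip
\emph{Step 2: a flow box.} Suppose that the Claim fails. Then there are $z_j\to z$ in $\Omega\setminus z([-6,6])$. The paths $\Gamma_j(s)=\Pi z_j(s)$, $|s|\le3$, are disjoint from $[-3,3]\times\{0\}$ and converge uniformly to $(s,0)$. So we can select three pairwise disjoint ones, say $\Gamma_1,\Gamma_2,\Gamma_3$, with $|\Gamma_i(s)-(s,0)|<\delta$. Choose crosscuts $\beta_i$ in their cores, and number them so that $\beta_1$ is below $\beta_2$ and $\beta_3$ is above it.

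For $i=1,3$, choose $t_i\ge3$ such that the path $c(t_i+\cdot)$ is so close to $\Gamma_i$ that:
\begin{itemize}
\item it stays within distance less than $\delta$ of $(s,0)$ and misses $\Gamma_2$;
\item the point $c(t_i-1)$ is on the same side of $\beta_2$ as $\Gamma_i(-1)$.
\end{itemize}
This is possible because $z_i(-3)\in\omega(x)$. Let $\alpha_i$ be a crosscut in the core of this path. Then $\alpha_1$ is below $\beta_2$ and $\alpha_3$ is above it.

Join the right endpoints of $\alpha_1$ and $\alpha_3$ by a vertical segment $\ell$, and the left endpoints by a vertical segment $\ell'$. These four arcs bound a Jordan domain $\Delta\subset\Sigma$. The core of $\Gamma_2$ lies between $\alpha_1$ and $\alpha_3$, so $\Gamma_2(-1)\in\Delta$. Note also that $\ell$ lies within distance $\delta$ of the origin.

\smallskip
\emph{Step 3: winding numbers.} Put $T=\max(t_1,t_3)+3$. Let $\lambda$ be a path in $c([0,T])$ from the right endpoint of $\alpha_1$ to that of $\alpha_3$. Let $\Lambda$ be the closed curve formed by $\lambda$ and then $\ell$. Let $\Lambda'$ be the closed curve formed by $\alpha_1$, $\lambda$, the reverse of $\alpha_3$, and $\ell'$. Denote their winding numbers about a point $\zeta$ by $w(\zeta)$ and $w'(\zeta)$. The cycle $\Lambda'-\Lambda$ is the positively oriented boundary of $\Delta$, so
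\[
w'-w=\mathbf 1_\Delta\quad\text{outside }c([0,T])\cup\ell\cup\ell'.
\]
By (P), $c(t)\notin c([0,T])$ for large $t$. If $t$ is large and $c(t+\cdot)$ is a strand, then $c([t-1,t+1])$ misses $\Lambda'$, and $c(t+1)\notin\Sigma$. Hence
\begin{equation}\label{jump}
w(c(t+1))=w'(c(t+1))=w'(c(t-1))=w(c(t-1))+\mathbf 1_\Delta(c(t-1)).
\end{equation}

For large times, $w\circ c$ can change only when $c$ meets $\ell$. If $c(t)\in\ell$, then $c(t+\cdot)$ is a strand by \eqref{strand}. So $c(t+s)\notin\ell$ for $1/4\le|s|\le3$, and $|c_1(t+s)|<1/2$ for $|s|\le1/4$. The late visits to $\ell$ are thus covered by disjoint intervals $[t-1/4,t+1/4]$ on which $|c_1|<1/2$. By \eqref{jump}, the value of $w\circ c$ at the right end of such an interval is at least its value at the left end. It follows that
\begin{equation}\label{mono}
w\circ c\text{ is nondecreasing on the set of large $t$ with }|c_1(t)|\ge1/2.
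\end{equation}

By (P), there is $z_*\in\Omega$ near $z_2$ such that $\Pi z_*(\cdot)$ is a strand and $b=\Pi z_*(-1)$ lies in $\Delta\setminus c([0,T])$. Choose times $\tau_n$ with $\tau_{n+1}>\tau_n+2$ and $x(\tau_n-3)\to z_*(-3)$. For large $n$, the path $c(\tau_n+\cdot)$ is a strand and $c(\tau_n-1)\in\Delta$. Then \eqref{mono} and \eqref{jump} give
\[
w(c(\tau_{n+1}-1))\ge w(c(\tau_n+1))=w(c(\tau_n-1))+1.
\]
But $c(\tau_n-1)\to b$, and $w$ is constant near $b$. This contradiction proves the Claim.
\end{proof}

\section{Applications and Examples}\label{sec6}

Consider the system
\begin{equation}\label{ode}
\dot x=F(x),\qquad x\in\R^n,
\end{equation}
with $F$ locally Lipschitz. Let $P$ be a nonsingular symmetric matrix with exactly $k$ negative eigenvalues, where $1\le k<n$. Then $C=\{\zeta:\zeta^*P\zeta\le0\}$ is a complemented $k$-solid cone. Suppose that
\begin{equation}\label{secant}
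(x-y)^*P\,(F(x)-F(y))<0\quad\text{whenever }x-y\in\partial C\setminus\{0\}.
\end{equation}
Along two distinct solutions, the function $(x-y)^*P(x-y)$ then has negative derivative at each of its zeros. So the semiflow is strongly monotone.

If $F$ is $C^1$, then \eqref{secant} follows, by integration along the segment from $y$ to $x$, from the pointwise condition
\begin{equation}\label{inf}
\zeta^*P\,DF(x)\,\zeta<0\quad\text{for all }\zeta\in\partial C\setminus\{0\}.
\end{equation}
Applied to the variational equation, \eqref{inf} also gives $D_x\Phi_t(C\setminus\{0\})\subset\Int C$ for $t>0$. The matrix inequality $P\,DF+(DF)^*P+\lambda(x)P<0$ used in \cite{S09,WYZ} implies \eqref{inf}.

Call \eqref{ode} \emph{dissipative} if all its solutions eventually stay in one bounded set. Then $\R^n$ is $\omega$-compact, and Theorems A, B and D give the following.

\begin{cor}
Let $k=2$, and let \eqref{ode} be dissipative and satisfy \eqref{secant}. For every $x$ outside a countable union of $(n-2)$-dimensional Lipschitz graphs, $\omega(x)$ is a periodic orbit or consists of equilibria and orbits whose $\alpha$- and $\omega$-limit sets lie in $E$. If $F$ is $C^1$ and \eqref{inf} holds everywhere, then finitely many graphs suffice.
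\end{cor}

In the examples below, $x=(u,v)\in\R^k\times\R^{n-k}$ and $P=\operatorname{diag}(-I_k,I_{n-k})$, so that $C=\{|v|\le|u|\}$.

\begin{rmk}\label{sharp}
The dimension in Theorems A and B is optimal. Let $n-k\ge2$, and let $J$ generate the rotations of one coordinate plane of $\R^{n-k}$. Consider
\[
\dot u=(1-|u|^2)u,\qquad \dot v=Jv-4|u|^2v
\]
on the convex positively invariant set $M=\{|u|\le2,\ |v|\le1/5\}$. For $\zeta=(a,b)$ with $|a|=|b|=1$,
\[
-\zeta^*P\,DF\,\zeta\ge1-3|u|^2+4|u|^2-8|u||v|\ge1+|u|^2-\tfrac85|u|>0.
\]
So (H0) and (L) hold. Every point with $u=0$ and $Jv\ne0$ lies on an unordered periodic orbit. Hence $N$ has positive $(n-k)$-dimensional measure.
\end{rmk}

\begin{proof}[Proof of Theorem E]
The idea is to take a planar field that contracts near the curve $\xi=\sin\log\rho$ and drifts along it towards $\rho=0$. The variable $u$ is made to contract slightly more slowly.

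\smallskip
\emph{Step 1: the planar field.} Write $v=(\xi,\rho)$, and let $\kappa>0$ be small. For $\rho>0$ put
\begin{gather*}
\eps(\rho)=\kappa e^{-128/\rho},\qquad \phi=\eps'=128\rho^{-2}\eps,\qquad
\gamma(\rho)=\sin\log\rho,\qquad \eta=\xi-\gamma(\rho),\\
G(v)=(-\eps\gamma'-\phi\sin\eta,\ -\eps).
\end{gather*}
Along solutions of $\dot v=G(v)$ we have
\begin{equation}\label{planar}
\dot\rho=-\eps,\qquad \dot\eta=-\phi\sin\eta,\qquad \frac{d}{dt}\log\eps=-\phi.
\end{equation}
Differentiation gives $DG=-\phi I+R_0$, where
\[
R_0=\begin{pmatrix}\phi(1-\cos\eta)&-\eps\gamma''-\phi\gamma'(1-\cos\eta)-\phi'\sin\eta\\0&0\end{pmatrix}.
\]
Put $\sigma=|\sin(\eta/2)|$ and $p=2+6\rho^{-1}+256\rho^{-2}$. We have $|\eps\gamma''|\le\phi/64$, $|\gamma'|\le\rho^{-1}$ and $|\phi'|\le\phi(128\rho^{-2}+2\rho^{-1})$. Also $1-\cos\eta$ and $|\sin\eta|$ are at most $2\sigma$. Therefore
\[
\|R_0\|\le\phi\Big(\frac1{64}+p\sigma\Big)\le\phi\Big(\frac1{32}+16p^2\sigma^2\Big)=\frac\mu8,
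\qquad\text{where }\mu=\phi\Big(\frac14+128p^2\sigma^2\Big).
\]
Let $\lambda=\mu-\phi$. Every partial derivative of $G$ and $\lambda$ is bounded by $\eps$ times a polynomial in $1/\rho$ independent of $\kappa$, and $|\nabla\lambda|$ is bounded by $\phi$ times such a polynomial. So for small $\kappa$ we have $|\nabla\lambda|^2\le\phi/64\le\mu/16$.

Extend $G$, $\phi$, $\mu$ and $\lambda$ by zero on $\rho=0$, and to $\rho<0$ by requiring symmetry under the reflection $\rho\mapsto-\rho$. They are then $C^\infty$ on $\R^2$, and the bounds on $R_0$ and $\nabla\lambda$ persist.

\smallskip
\emph{Step 2: the flow.} Choose smooth functions $\chi,\psi$ on $[0,\infty)$ with $\chi=1$ and $\psi(r)=r$ on $[0,1]$, such that $\chi$ has compact support and $\psi$ is nondecreasing and eventually constant. Let $J$ be either $0$ or, if $k\ge2$, the generator of the unit speed rotation in the first two coordinates of $u$. Define $F$ by
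\[
\dot u=\big(\chi(|u|^2)\lambda(v)+\psi(|u|^2)\big)u+Ju,\qquad \dot v=G(v).
\]
Since $DF$ is bounded, this defines a $C^\infty$ flow. Its set of equilibria is the line $E=\{u=0,\ \rho=0\}$.

We claim that, at each point, there are real numbers $\nu$ and $g\ge0$, with $g>0$ off $E$, and a symmetric matrix $B\ge gI$ such that
\begin{equation}\label{form}
DF=\nu I+\begin{pmatrix}B+J&0\\0&0\end{pmatrix}+R,\qquad\|R\|\le g/4.
\end{equation}
For $|u|\le1$, take $\nu=-\phi$, $g=\mu+|u|^2$ and $B=gI+2uu^*$. Then
\[
\|R\|\le\|R_0\|+|u||\nabla\lambda|\le\frac\mu8+\frac{|u|^2}8+2|\nabla\lambda|^2\le\frac g4.
\]
For $|u|>1$, take $\nu=0$, $g=1$ and $B=\psi I+2\psi'uu^*$. Then $R$ is the derivative of $(\chi\lambda u,G)$, which is uniformly $O(\kappa)$. This proves \eqref{form} for small $\kappa$.

For $\zeta=(a,b)$ with $|a|=|b|=1$, \eqref{form} gives $\zeta^*P\,DF\,\zeta\le-g+2\|R\|\le-g/2$. So \eqref{inf} holds off $E$, and the derivative is strongly positive along every orbit outside $E$. A segment with direction in $\partial C\setminus\{0\}$ meets $E$ at most once, so \eqref{secant} holds as well. Thus the flow is strongly monotone.

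\smallskip
\emph{Step 3: the open set.} For small $\rho_0>0$ let
\[
D_0=\{0<\rho<\rho_0,\quad|\eta|<\eps^{1/2},\quad0<|u|<\eps^{5/8}\}.
\]
On $D_0$ we have
\[
\frac{d}{dt}\log|u|=\lambda+|u|^2=\phi\Big(-\frac34+128p^2\sigma^2+\frac{|u|^2}{\phi}\Big)\in\Big[-\frac34\phi,\,-\frac58\phi\Big],
\]
because $p^2\sigma^2\le p^2\eps$ and $|u|^2/\phi\le\rho^2\eps^{1/4}$ tend to $0$ with $\rho$. Together with \eqref{planar}, this shows that $|\eta|\eps^{-1/2}$ and $|u|\eps^{-5/8}$ are nonincreasing, while $|u|\eps^{-3/4}$ is nondecreasing.

Hence the bounded open set $D_0$ is positively invariant. Along each of its orbits, $\rho$ decreases to $0$, $u\to0$ and $\xi-\sin\log\rho\to0$. So every point of $D_0$ has the unordered segment $\{0\}\times[-1,1]\times\{0\}\subset E$ as its $\omega$-limit set.

\smallskip
\emph{Step 4: the three assertions.}

(i) Take $J=0$ and $D=D_0$. For small $\rho_0$ we have $|\dot u|\le\phi\eps^{5/8}<\eps=-\dot\rho$ on $D$. Thus $|u(t)-u(s)|<|\rho(t)-\rho(s)|$ for $t\ne s$, and no orbit in $D$ is pseudo-ordered.

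(ii) Take $J\ne0$ and $D=\{x\in D_0:Ju\ne0\}$. Along an orbit in $D$, the ratio $|Ju|/|u|$ is constant, and $Ju(t+\pi)$ points in the direction opposite to $Ju(t)$. So, for some $c>0$ depending on the orbit,
\[
|u(t+\pi)-u(t)|\ge|Ju(t)|\ge c\,\eps(\rho(t))^{3/4}.
\]
On the other hand, $|G|\le\eps^{7/8}$ on $D_0$ for small $\rho_0$, so $|v(t+\pi)-v(t)|\le\pi\eps(\rho(t))^{7/8}$. Hence $x(t+\pi)\approx x(t)$ for large $t$, and $D\subset Q$.

(iii) Let $k=1$, and choose orthonormal coordinates in which the $u$-axis is spanned by $(1,1,1)$. By \eqref{form}, every off-diagonal entry of $DF$ is at least $g/3-g/4$. So the system is cooperative, and these entries are positive off $E$. By Kamke's theorem \cite{Sm95}, the flow preserves the standard order. The line $E$ is orthogonal to $(1,1,1)$, so a segment joining two distinct comparable points meets it at most once. The difference of two distinct comparable solutions therefore solves a linear system whose matrix, the average of $DF$ over that segment, has positive off-diagonal entries. Hence all its coordinates are nonzero and of one sign for $t>0$.
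\end{proof}

\end{document}
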